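\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,times}

\newcommand{\bit}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Rpub}{R^{\rm pub}}
\newcommand{\myparagraph}[1]{\smallskip \noindent {\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Short Proofs on Partition Arguments in\\ Multiparty Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $k$ players, each holding an $n$-bit string, wish to evaluate a
Boolean function of all the strings. A {\em partition argument} bounds their
communication from below by merging the players into two teams. Draisma,
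Kushilevitz and Weinreb proved two main results on this method. We give
simpler proofs of both, at full strength:\\
(i) For {\em randomized} and {\em nondeterministic} protocols, some
three-party function requires $\Omega(n)$ bits, although $O(\log n)$ bits
suffice once any two players are merged. We derive both lower bounds from one
union bound, without estimates on the number of Latin squares and without
Newman's theorem. The randomized bound improves to $n-7$, even with public
coins.\\
(ii) For {\em deterministic} protocols, the $k$-party log-rank conjecture
implies that partition arguments are tight up to a polynomial. We derive the
underlying bound on tensor rank, with the original exponent, by iterating one
matrix identity.

As a supplement, we show that an explicit member of the family used in (i)
also has an exponential gap.
\end{abstract}

\section{Introduction}

In the ``Number in Hand'' extension of Yao's model~\cite{Yao,KN97}, player
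$P_i$ sees only $x_i\in\bit^n$, and the players $P_1,\ldots,P_k$ broadcast
bits until the value $f(x_1,\ldots,x_k)$ is known. Splitting the players into
teams $I$ and $J$ turns $f$ into a two-argument function $f^{I,J}$. The teams
can simulate any protocol for $f$, so a lower bound for $f^{I,J}$ applies to
$f$ too. Draisma, Kushilevitz and Weinreb~\cite{DKW} investigated how much is
lost in this way.

\myparagraph{Question:} Is the complexity of $f$ always bounded by a fixed
polynomial in the largest complexity of the functions $f^{I,J}$?

\smallskip
They showed that the answer is no for nondeterministic and for randomized
protocols, and that it is yes for deterministic protocols if the log-rank
conjecture holds for $k$ players. Our aim is to simplify the proofs of these
two results.

\myparagraph{Our Results:} The deterministic result (Section~\ref{s:det})
rests on an unconditional inequality: if the flattenings of a $k$-tensor along
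a separating collection of partitions have rank at most $d$, then the tensor
has rank at most $d^{2(k-1)}$. The proof in~\cite{DKW} is an induction on $k$.
Its inductive step starts from an arbitrary decomposition of a flattening, and
then uses two families of pure dual tensors, a change of basis and a different
estimate on each side to control the factors. We keep the induction and replace
this step. A matrix of rank $d$ is a combination of $d^2$ products of {\em its
own} columns and rows. The columns and rows of a flattening are restrictions of
the tensor, so the induction hypothesis applies to them as they stand.

For the other two models (Section~\ref{s:other}) we use, as in~\cite{DKW}, the
predicate $L[x,y]\ne z$ for a Latin square $L$, and find a hard $L$ by
counting. The original argument compares the number of protocols with the
number of all Latin squares. It imports a lower bound on the latter number.
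It also imports Newman's theorem~\cite{Newman}, in order to give randomized
protocols short descriptions. We instead plant an arbitrary Boolean table in a
Latin square, so that the table can be read off a fixed set of {\em test
inputs}. The uniform distribution on these inputs is a hard distribution, and
so the coins of a protocol can simply be fixed. One short lemma about unions of
boxes then handles both models, for the same function. It gives the lower bound
$n-7$; the randomized bound in~\cite{DKW} is $\Omega(n)$.

Section~\ref{s:explicit}, which the main proofs do not use, replaces the random
table by an explicit one. No explicit example is given in~\cite{DKW}. We do not
revisit the additional results of that paper on relations and fooling sets.

\myparagraph{Related work:} The matrix identity that we use is the classical
skeleton, or CUR, decomposition (see~\cite{GTZ}). It has been applied
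recursively to approximate tensors of order three and
four~\cite[Section~4.1]{FT}. Karam~\cite{Karam} proves boundedness results for
much more general ranks defined by partitions, using dual functions. His
Example~2.3 reaches the four-argument instance of our
identity~(\ref{eq:skeleton}) by that route, and his Examples~2.1 and~2.2 give
another proof of Proposition~\ref{p:single}. Gavinsky~\cite{Gav} proves an
unconditional polynomial relation for deterministic protocols in which the
third player only listens.

Our Latin squares come from a standard operation, switching $2\times2$
subsquares (see~\cite{Wanless}). Counting arguments for related functions in
the ``Number On the Forehead'' model appear in~\cite{BDPW,LPS}. The
distribution of the entries of a Latin square over boxes is studied by Linial
and Luria~\cite{LL} and, for group tables, by Gowers~\cite{Gowers}, whose
mixing theorem for quasirandom groups offers another route to explicit
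examples.

\section{Preliminaries}
\label{s:prel}

\myparagraph{Notation.} Logarithms are binary, $[k]=\{1,\ldots,k\}$, and
$\circ$ denotes concatenation. A {\em partition} always has two non-empty
parts. We write $x_I$ for $(x_i)_{i\in I}$, and $f^i$ for
$f^{\{i\},[k]\setminus\{i\}}$.

\myparagraph{Deterministic Communication Complexity.} The cost of a protocol is
the largest number of bits it ever broadcasts, and its output is determined by
the transcript. $D(f)$ is the least cost of a deterministic protocol for $f$. A
{\em box} is a product set $X_1\times\cdots\times X_k$. Consistency with a
given transcript is a separate condition on each player's input. Hence a
deterministic protocol of cost $r$ splits the inputs into at most $2^r$ boxes,
on each of which its output is constant.

\myparagraph{Nondeterministic and Randomized Communication Complexity.}
$N^1(f)$ is the logarithm of the least number of boxes whose union is
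$f^{-1}(1)$. $R(f)$ and $\Rpub(f)$ are the least costs of a private-coin and of
a public-coin protocol with error probability at most $1/3$ on each input.
Clearly $R(f)\ge\Rpub(f)$.

\myparagraph{Non-Equality.} The predicate $u\ne v$ on $n$-bit strings has
$N^1\le\log n+1$: use the $2n$ rectangles $\{u:u_i=s\}\times\{v:v_i\ne s\}$. It
also has $R=O(\log n)$: read the strings as polynomials of degree less than $n$
modulo a prime between $3n$ and $6n$, and compare their values at a random
point.

\section{The Deterministic Case}
\label{s:det}

A {\em $k$-tensor} over a field $\F$ is a function
$T:X_1\times\cdots\times X_k\to\F$, where the $X_i$ are finite sets. (After a
choice of bases, this covers every element of a tensor product of
finite-dimensional spaces.) Its {\em rank} is the least number of products
$u_1(x_1)\cdots u_k(x_k)$ that add up to $T$. Rank is subadditive, and the rank
of a product of two tensors in disjoint sets of variables is at most the
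product of their ranks. The {\em flattening} $T^{I,J}$ is the matrix with entry
$T(x_I,x_J)$ in row $x_I$ and column $x_J$.

Let $M_f$ denote $f$ regarded as a real tensor. The indicator of a box has rank
at most one, so for any number of players
\begin{equation}\label{eq:rank}
\rank M_f\le 2^{D(f)}.
\end{equation}
The following converse is the hypothesis of the deterministic result.

\begin{conjecture}[$k$-Party Log-Rank Conjecture~\cite{DKW}]\label{conj}
For fixed $k$ there is $c>0$ such that $D(f)=O(\log^c\rank M_f)$ for all
Boolean $k$-argument functions $f$.
\end{conjecture}

\begin{definition}[Separating Collection]
A collection $\mC$ of partitions of a set is \emph{separating} if any two
distinct elements lie on opposite sides of some member of $\mC$.
\end{definition}

\begin{theorem}[{\cite[Theorems 3.3, 3.7 and 3.8]{DKW}}]\label{t:det}
Suppose that Conjecture~\ref{conj} holds with exponent $c$. Then every
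$f:(\bit^n)^k\to\bit$ and every separating collection $\mC$ of partitions of
$[k]$ satisfy
\[
D(f)=O\Big(\Big(\sum_{i=1}^{k-1}D(f^i)\Big)^{c}\Big),\qquad
D(f)=O\Big(\Big(2(k-1)\max_{\{I,J\}\in\mC}D(f^{I,J})\Big)^{c}\Big).
\]
\end{theorem}

Each estimate comes from a rank bound that is valid over every field. The
proofs use the following observation. Let $T'$ be obtained from $T$ by fixing
the variables outside a set $H$, and suppose that $\{I,J\}$ splits $H$. Then
\begin{equation}\label{eq:sub}
(T')^{H\cap I,\,H\cap J}\ \text{ is a submatrix of }\ T^{I,J},
\end{equation}
namely the one formed by the rows and columns that agree with the fixed values.

\subsection{The Three-Party Case and Singleton Partitions}

With three players, every partition has a singleton side. Such partitions are
equally easy to handle for all $k$.

\begin{proposition}[{\cite[Proposition 3.10]{DKW}}]\label{p:single}
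If $T$ is a $k$-tensor with $\rank T^{\{i\},[k]\setminus\{i\}}\le d_i$ for all
$i<k$, then $\rank T\le d_1\cdots d_{k-1}$.
\end{proposition}

\begin{proof}
A $1$-tensor has rank at most $1$. For $k\ge2$, some $r\le d_1$ rows
$a_1,\ldots,a_r$ of the first flattening span all its rows, so
$T(x_1,y)=\sum_{j=1}^r u_j(x_1)\,T(a_j,y)$. By~(\ref{eq:sub}) and induction,
each $T(a_j,\cdot)$ has rank at most $d_2\cdots d_{k-1}$.
\end{proof}

\subsection{The $k$-Party Case}

For a general partition, the coefficients $u_j$ above depend on several
variables, and their rank has to be controlled as well. The skeleton
decomposition does this by making both factors restrictions of $T$.

\begin{lemma}[Skeleton Decomposition]\label{l:skeleton}
Let $M$ be a matrix of rank $r\ge1$. Let $C$ consist of $r$ independent columns
of $M$, and $R$ of $r$ independent rows. Then $M=CUR$ for some $r\times r$
matrix $U$.
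\end{lemma}

\begin{proof}
Write $M=CA=BR$, and let $C'$ be a left inverse of $C$. Then $A=C'BR$, so
$U=C'B$ works.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.9]{DKW}}]\label{t:rank}
Let $T$ be a $k$-tensor, $\mC$ a separating collection of partitions of $[k]$,
and $d\ge1$. If $\rank T^{I,J}\le d$ for all $\{I,J\}\in\mC$, then
$\rank T\le d^{2(k-1)}$.
\end{theorem}

\begin{proof}
We use induction on $k$; the cases $k=1$ and $T=0$ are trivial. Otherwise take
any $\{I,J\}\in\mC$. Lemma~\ref{l:skeleton}, applied to $T^{I,J}$, gives
$r\le d$, column labels $b_i$ and row labels $a_j$ with
\begin{equation}\label{eq:skeleton}
T(x_I,x_J)=\sum_{i,j=1}^{r}U[i,j]\;T(x_I,b_i)\;T(a_j,x_J).
\end{equation}
The members of $\mC$ that split $I$ induce a separating collection on $I$, and
likewise for $J$. So by~(\ref{eq:sub}) the induction hypothesis applies to each
$T(\cdot,b_i)$ and each $T(a_j,\cdot)$, and
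\[
\rank T\le d^2\cdot d^{2(|I|-1)}\cdot d^{2(|J|-1)}=d^{2(k-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:det})]
By~(\ref{eq:rank}) for two players, the flattening of $M_f$ along $\{I,J\}$ has
rank at most $2^{D(f^{I,J})}$. Proposition~\ref{p:single} and
Theorem~\ref{t:rank} therefore bound $\log\rank M_f$ by $\sum_{i<k}D(f^i)$ and
by $2(k-1)\max_{\mC}D(f^{I,J})$, respectively. Substitute these bounds in
Conjecture~\ref{conj}.
\end{proof}

\section{The Nondeterministic and Randomized Models}
\label{s:other}

A {\em Latin square} on $\bit^n$ is a table $L:\bit^n\times\bit^n\to\bit^n$
such that, for any values of two of $x,y,z$, exactly one value of the third
satisfies $L[x,y]=z$. Let $f_L(x,y,z)$ be $1$ if $L[x,y]\ne z$, and $0$
otherwise. The next theorem contains the separations
of~\cite[Theorems 4.4 and 4.6]{DKW}.

\begin{theorem}\label{t:gap}
For every $n\ge1$ there is a Latin square $L$ on $\bit^n$ with
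\[
N^1(f_L)>n-7\qquad\text{and}\qquad R(f_L)\ge\Rpub(f_L)>n-7,
\]
whereas $N^1(f_L^i)\le\log n+1$ and $R(f_L^i)=O(\log n)$ for $i=1,2,3$.
\end{theorem}

Let $G=\bit^{n-1}$ and $q=|G|=2^{n-1}$. Bits and strings are added
coordinatewise modulo $2$. Given any table $g:G\times G\to\bit$, define
\[
L_g[a\circ s,\ b\circ t]=(a+b)\circ\big(s+t+g(a,b)\big)
\qquad(a,b\in G,\ \ s,t\in\bit).
\]
This is a Latin square: any two of $a$, $b$, $a+b$ determine the third, hence
also $g(a,b)$, and then the missing last bit is determined. The {\em test
inputs} are the $q^2$ triples
\[
w_{a,b}=\big(a\circ0,\ b\circ0,\ (a+b)\circ0\big).
\]
They do not depend on $g$, and
\begin{equation}\label{eq:test}
f_{L_g}(w_{a,b})=g(a,b).
\end{equation}
Say that a set $S$ of triples {\em approximates} $g$ if
$\mathbf{1}_S(w_{a,b})\ne g(a,b)$ for at most $q^2/3$ pairs $(a,b)$.

\begin{lemma}\label{l:count}
Some table $g$ is not approximated by any union of at most $q/45$ boxes.
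\end{lemma}

\begin{proof}
Choose $g$ uniformly at random. For a fixed $S$, the number $Z$ of
disagreements is a sum of $q^2$ independent fair bits. By Markov's inequality,
and since $(27/32)^5<1/2$,
\[
\Pr[Z\le q^2/3]\le 2^{q^2/3}\,\mathbb{E}\big[2^{-Z}\big]
=2^{q^2/3}(3/4)^{q^2}=(27/32)^{q^2/3}<2^{-q^2/15}.
\]
Test inputs involve only the $q$ strings that end in $0$, so it suffices to
consider boxes whose three sides consist of such strings. There are at most
$2^{3q}$ of these boxes, the empty one included. Hence there are at most
$2^{3q\cdot q/45}=2^{q^2/15}$ unions to consider, and the union bound applies.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:gap})]
Let $L=L_g$, with $g$ as in Lemma~\ref{l:count}, and note that $q/45>2^{n-7}$.

{\em Induced functions.} As in~\cite{DKW}, the team holding two of the inputs
computes the only third input that makes $f_L$ zero. What remains is an
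instance of non-equality, so the bounds of Section~\ref{s:prel} apply.

{\em Nondeterministic protocols.} By~(\ref{eq:test}), the set $f_L^{-1}(1)$
approximates $g$. It is a union of $2^{N^1(f_L)}$ boxes, so
$2^{N^1(f_L)}>q/45$.

{\em Randomized protocols.} A public-coin protocol for $f_L$ of cost $r$ errs,
in expectation, on at most a third of the test inputs. Fix coins for which it
errs on at most a third. The inputs now accepted form a union of at most $2^r$
boxes, which approximates $g$ by~(\ref{eq:test}). So $2^r>q/45$.
\end{proof}

\begin{remark}
The bounds on $N^1$ and $\Rpub$ are exact up to an additive constant. With
public coins, $P_1$ can broadcast $x$, after which $P_2$ and $P_3$ compare two
random parities of $L_g[x,y]$ and $z$. For $N^1$, the inputs where $L_g[x,y]$
and $z$ differ in a given position $i<n$ form four boxes. Those where they
differ in position $n$ form $2^{n+1}$ boxes, one for each $x$ and each last bit
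of $z$. Thus $N^1(f_{L_g})\le n+2$. The gaps extend to any $k>3$ by adding
players whose inputs are ignored.
\end{remark}

\section{An Explicit Function}
\label{s:explicit}

We finally show that the random table can be avoided, at the price of a
constant factor. Let $n\ge2$, identify $G$ with the additive group of the field
$\F_q$, and let $\langle\cdot,\cdot\rangle$ be the inner product modulo $2$ on
$G$.

\begin{theorem}\label{t:explicit}
For $g(a,b)=\langle a^3,b\rangle$, both $N^1(f_{L_g})$ and $\Rpub(f_{L_g})$ are
at least $n/4-4$.
\end{theorem}

The upper bounds for the induced functions hold for every Latin square, so the
gap is again exponential. The proof is a discrepancy estimate in the style of
Babai, Nisan and Szegedy~\cite{BNS}. It combines Lindsey's bound for the
Hadamard matrix with the familiar fact that the derivatives of the cube map are
two-to-one~\cite{Nyberg}. For a box $B$, put
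$\Delta(B)=\sum_{(a,b):\,w_{a,b}\in B}(-1)^{g(a,b)}$.

\begin{lemma}\label{l:disc}
Every box $B$ satisfies $|\Delta(B)|\le2q^{7/4}$.
\end{lemma}

\begin{proof}
There are functions $\alpha,\beta,\gamma:G\to\bit$ such that
\[
\Delta(B)=\sum_{c}\gamma(c)\sum_{a+b=c}\alpha(a)\beta(b)(-1)^{g(a,b)}.
\]
Two pairs with the same sum have the form $(a,b)$ and $(a+h,b+h)$. So the
Cauchy--Schwarz inequality in $c$ gives $\Delta(B)^2\le q\sum_{h\in G}\Delta_h$,
where
\[
\Delta_h=\sum_{a,b}\alpha(a)\alpha(a+h)\,\beta(b)\beta(b+h)\,
(-1)^{\langle (a+h)^3,h\rangle+\langle a^3+(a+h)^3,\,b\rangle}.
\]
Trivially $\Delta_0\le q^2$. For $h\ne0$, the quadratic
$u=a^3+(a+h)^3=ha^2+h^2a+h^3$ takes each value for at most two $a$. Grouping
terms by $u$, we get $\Delta_h=\phi^{\top}H\psi$, where
$H[u,b]=(-1)^{\langle u,b\rangle}$, $|\phi(u)|\le2$ and $|\psi(b)|\le1$. Since
$HH^{\top}=qI$, we have
$|\Delta_h|\le\sqrt q\,\|\phi\|_2\|\psi\|_2\le2q^{3/2}$. Altogether
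$\Delta(B)^2\le q^3+2q^{7/2}\le4q^{7/2}$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:explicit})]
The function $f_{L_g}$ equals $1$ on $q(q-1)/2\ge q^2/4$ test inputs. By
Lemma~\ref{l:disc}, a box on which it is identically $1$ contains at most
$2q^{7/4}$ of them. Hence $2^{N^1(f_{L_g})}\ge q^{1/4}/8$.

Given a public-coin protocol of cost $r$, fix coins for which it errs on at
most a third of the test inputs. Correct answers on test inputs then outnumber
wrong ones by at least $q^2/3$. Each of the at most $2^r$ boxes $B$ of the
protocol contributes $\pm\Delta(B)$ to this excess, so $2^r\ge q^{1/4}/6$. Both
claims follow, as $\log(q^{1/4}/8)>n/4-4$.
\end{proof}

\end{document}
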